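# Almost Group Envy-free Allocation of Goods and Chores: A Short Proof via Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz and Rey state that allocations satisfying group envy-freeness up to one item (GEF1) exist and can be computed efficiently for identical utilities and for ternary symmetric utilities. We derive both results from one elementary lemma about prices, without matchings, flows or leximin arguments. The statements need two corrections. First, an envious group must not be padded with outsiders who own nothing of value and receive nothing of value; otherwise both theorems are false. Second, for identical utilities the goods should be allocated before the chores, since the original order can fail even after the first correction.

## 1 Introduction

Envy-freeness compares agents in pairs. Group envy-freeness asks for more: no group should be able to do better by sharing out the items of another group of the same size. Aziz and Rey (2019) relaxed this requirement to GEF1, which is suited to indivisible goods and chores.

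Their main results are two existence theorems. Theorem 1 of their paper concerns identical utilities. Its proof shows that the Egal-Sequential Algorithm is envy-free up to any item (EFX), and then applies Hall's theorem twice to pass from EFX to GEF1. Their Theorem 2 concerns ternary symmetric utilities and relies on minimum cost flows and leximin-optimality.

**Contributions.** We give one short argument for both domains. We price each item at its highest utility, and then mark up the bundles of the poorer agents to the level of the richest one. The members of an envious group would together have to spend more than the envied items cost.

The two theorems cannot be proved exactly as printed, because they are false: four agents and two equal goods admit no GEF1 allocation (Example 1). The obstruction is a group member whose old and new bundles contain only items worth zero to her. We write GEF1\* for the criterion that disregards groups padded in this way, and prove the following.

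- For identical utilities, a GEF1\* allocation exists and can be computed within the time bound of Aziz and Rey. We run their greedy rule on the goods first. Their own order can violate GEF1\* (Example 2).
- For ternary symmetric utilities, a GEF1\* allocation exists and can be computed in polynomial time, either by single-item transfers or by their Ternary Flow Algorithm.

The proofs are complete and use no outside results. Statements and numbering attributed to Aziz and Rey refer to the arXiv version of their paper.

## 2 Related Work

Group envy-freeness goes back to Berliant et al. (1992). Ruling out envious coalitions by adding up equal budgets is a classical argument for divisible goods (Varian, 1974).

The closest precursor of our proof is due to Conitzer et al. (2019), who show that locally Nash-optimal allocations of goods are group fair up to one good. The idea of rescaling each owner's utilities so that bundles have equal prices is one we remember from their work. As we recall, they also exclude group members who receive a worthless bundle, so we claim no novelty for that convention. What we add is the treatment of chores. If chores go last and to the richest agents, no bundle containing one needs to be rescaled.

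The algorithmic steps are standard. Giving goods in decreasing order to the poorest agent is the scheduling rule of Graham (1969), which Barman et al. (2018) used to obtain EFX. Giving chores to the richest agent is part of both algorithms of Aziz and Rey. Related greedy procedures are studied by Aleksandrov and Walsh (2020) for EFX and by Hosseini and Sethia (2025) for equitability. We know of no other proof of the two GEF1 theorems for goods and chores.

## 3 Preliminaries

There is a set $\mathcal N$ of $n$ agents and a set $\mathcal O$ of $m$ items. Each agent $i$ has an additive utility function $u_i$, which may take either sign. Utilities are *identical* if all the $u_i$ equal one function $u$. They are *ternary symmetric* if, for each $i$, there is $\alpha_i>0$ with $u_i(o)\in\{-\alpha_i,0,\alpha_i\}$ for every item $o$.

An allocation $\pi$ divides the items into bundles $\pi_i$, which may be empty. For a group $T$ we put $\pi_T=\bigcup_{j\in T}\pi_j$. The items of $\pi_i$ with $u_i(o)\ge0$ form $\pi_i^+$, and those with $u_i(o)\le 0$ form $\pi_i^-$.

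Let $w(o)=\max_i u_i(o)$. We split $\mathcal O$ into $O^+$, $O^0$ and $O^-$ according to the sign of $w(o)$. Functions on items are extended to bundles by summation.

## 4 Group envy-freeness up to one item

**Definition 1 (GEF1; Aziz and Rey).** Let $S,T\subseteq\mathcal N$ with $|S|=|T|\ge1$, and let $\pi'$ be an allocation of $\pi_T$ to $S$. The triple $(S,T,\pi')$ is a *violation* for $\pi$ if, for every choice of sets $O_i\subseteq\pi_i^-\cup\pi_i'^+$ with $|O_i|\le1$,
$$u_i(\pi'_i\setminus O_i)\ge u_i(\pi_i\setminus O_i)\quad\text{for all } i\in S,$$
with at least one strict inequality. An allocation with no violation is *GEF1*.

The most that one deletion can subtract from the gain $u_i(\pi'_i)-u_i(\pi_i)$ is
$$s_i=\max\Big(\{0\}\cup\{u_i(o):o\in\pi'_i\setminus\pi_i\}\cup\{-u_i(o):o\in\pi_i\setminus\pi'_i\}\Big).$$
Put $r_i=u_i(\pi_i)+s_i$. Then $(S,T,\pi')$ is a violation exactly when
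$$u_i(\pi'_i)\ge r_i\quad\text{for all } i\in S,\text{ with at least one strict inequality.}\tag{1}$$

One could instead delete a good only from $\pi'_i$ and a chore only from $\pi_i$, as the proofs of Aziz and Rey do. This can only increase $s_i$, so our theorems hold under that reading too. So do our counterexamples, in which $S$ and $T$ are disjoint.

**Definition 2 (GEF1\*).** An agent $i\in S\setminus T$ is *idle* if $u_i(o)=0$ for every $o\in\pi_i\cup\pi'_i$. An allocation is *GEF1\** if it has no violation without idle agents.

An idle agent contributes nothing and gains nothing. Her presence merely lets the other members take the bundle of one more agent. GEF1\* still forbids every violation in which all members gain, so it implies envy-freeness up to one item. It also forbids every violation with $S=T$.

## 5 The Goods-First Algorithm for Identical Utilities

We describe the algorithm in a form that will also serve in Section 6. An allocation $\sigma$ of $O^+$ is *balanced* if every item $o$ goes to an agent who values it at $w(o)$, and the utilities $x_j=u_j(\sigma_j)$ satisfy
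$$x_j\le x_i+u_i(o)\quad\text{whenever } o\in\sigma_j \text{ and } u_i(o)>0.\tag{2}$$

> **The Goods-First Algorithm**
> 1. Start from a balanced allocation $\sigma$ of $O^+$.
> 2. Take the items of $O^-$ in any order, and give each to an agent whose current utility is highest.
> 3. Give each item of $O^0$ to an agent who values it at $0$.

**Lemma 1.** *Suppose that all agents agree on the utility of each item in $O^-$. Then every allocation $\pi$ obtained by the Goods-First Algorithm is GEF1\*.*

*Proof.* Let $b=\max_j u_j(\pi_j)$. Every item is held by an agent who values it at $w(o)$, so $u_j(\pi_j)=w(\pi_j)$.

Call an agent *burdened* if she receives an item in Step 2. The highest utility never increases during that step. Hence, if $j$ is burdened and $c$ is the last item she receives in it,
$$x_j\ \ge\ u_j(\pi_j)-u_j(c)\ \ge\ b.\tag{3}$$
If $j$ is not burdened, then $u_j(\pi_j)=x_j\ge 0$ and all her items have $w(o)\ge0$.

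Call $j$ *poor* if $0<x_j<b$. By (3), poor agents are not burdened. Define prices by
$$p(o)=\begin{cases}\dfrac{b}{x_j}\,w(o)&\text{if } o \text{ is held by a poor agent } j,\\[2mm] w(o)&\text{otherwise.}\end{cases}$$
The bundle of a poor agent costs $b$, and any other bundle $\pi_j$ costs $u_j(\pi_j)$. No price is below $w(o)$. Thus
$$p(\pi_j)\le b\quad\text{and}\quad p(o)\ge u_i(o)\qquad\text{for all } i,j,o.\tag{4}$$

Suppose that $(S,T,\pi')$ is a violation without idle agents. Give each $i\in S$ a budget: $\beta_i=p(\pi_i)$ if $i\in T$, and $\beta_i=b$ otherwise.

**Claim.** *For each $i\in S$ we have $p(\pi'_i)\ge\beta_i$, with strict inequality if $u_i(\pi'_i)>r_i$.*

If $r_i\ge\beta_i$, this follows from $p(\pi'_i)\ge u_i(\pi'_i)\ge r_i$. So assume that $r_i<\beta_i$, and hence $r_i<b$. We first check that $i$ is not burdened and that $r_i>0$.

- If $i\in T$, then $u_i(\pi_i)\le r_i<p(\pi_i)$. So $i$ is poor, which gives both facts.
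- If $i\notin T$, then $\pi_i$ and $\pi_i'$ are disjoint. If $i$ were burdened, (3) would give $r_i\ge b$. So she is not, and $r_i=x_i+s_i\ge0$. If $r_i=0$, then all items of $\pi_i$ are worth zero to her and no item of $\pi'_i$ is worth more than zero. Since $u_i(\pi'_i)\ge0$, she would be idle.

In both cases $r_i=x_i+s_i$ and $b/r_i>1$. Next we show that
$$p(o)\ge\frac{b}{r_i}\,u_i(o)\quad\text{for every } o\in\pi'_i.\tag{5}$$
If $u_i(o)\le0$, this follows from $p(o)\ge u_i(o)$. If $u_i(o)>0$, then $o\in\sigma_j$ for some $j$, and $x_j>0$. Moreover $x_j\le r_i$: this is clear if $j=i$, and otherwise (2) gives $x_j\le x_i+u_i(o)\le x_i+s_i$. So $j$ is poor and $p(o)=(b/x_j)\,w(o)\ge(b/r_i)\,u_i(o)$.

Summing (5) gives $p(\pi'_i)\ge(b/r_i)\,u_i(\pi'_i)\ge b\ge\beta_i$. The middle inequality is strict if $u_i(\pi'_i)>r_i$. This proves the claim.

Finally, (1), the claim, (4) and $|S\setminus T|=|T\setminus S|$ give
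$$p(\pi_T)=\sum_{i\in S}p(\pi'_i)\ >\ \sum_{i\in S}\beta_i=p(\pi_{S\cap T})+|T\setminus S|\,b\ \ge\ p(\pi_T),$$
a contradiction. ∎

**Remark 1.** The output is GEF1 in the unmodified sense if every agent holds an item of nonzero value to her, since nobody can then be idle. The same is true if $b\le0$. Indeed, idleness was used only after deriving $0\le r_i<b$, which is then impossible.

It remains to carry out Step 1.

**Theorem 1.** *For identical utilities, a GEF1\* allocation always exists, and the Goods-First Algorithm computes one in time $O(m\log m+mn)$. If $|O^+|\ge n$ or $O^+=\emptyset$, this allocation is GEF1.*

*Proof.* Take the items of $O^+$ in non-increasing order of utility, and give each to an agent whose current utility is lowest. Let $o\in\sigma_j$, and let $o'$ be the last item given to $j$. Then $u(o)\ge u(o')$, and $j$ had the lowest utility just before receiving $o'$. Hence $x_j-u(o)\le x_j-u(o')\le x_i$ for every $i$. So $\sigma$ is balanced and Lemma 1 applies.

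The algorithm sorts once and spends $O(n)$ time per item. If $|O^+|\ge n$, the first $n$ items go to distinct agents. If $O^+=\emptyset$, then $b\le0$. Remark 1 applies in both cases. ∎

This is the running time that Aziz and Rey establish in their Lemma 1 and call linear in their Theorem 1. With only goods or only chores, their Egal-Sequential Algorithm is a special case of ours, so it is GEF1\* in those cases.

## 6 Local Transfers for Ternary Symmetric Utilities

Multiplying an agent's utilities by a positive constant changes neither the violations nor the idle agents. We therefore assume that all item utilities lie in $\{-1,0,1\}$. Every item of $O^-$ is then worth $-1$ to everyone, as Lemma 1 requires.

**Theorem 2.** *For ternary symmetric utilities, a GEF1\* allocation always exists and can be computed in polynomial time. In particular, the Ternary Flow Algorithm returns one.*

*Proof.* Give each item of $O^+$ to an agent who values it at $1$. While (2) fails, there are agents $i,j$ and an item $o\in\sigma_j$ with $u_i(o)=1$ and $x_j\ge x_i+2$. Move $o$ from $j$ to $i$. This lowers $\sum_k x_k^2$ by $2(x_j-x_i-1)\ge2$. The sum starts at no more than $m^2$, so we reach a balanced allocation after at most $m^2/2$ moves. Each move can be found in time $O(mn)$. Now apply Lemma 1.

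The Ternary Flow Algorithm also assigns each item of $O^+$ to an agent who values it at $1$. Its flow computation selects such an assignment minimizing $\sum_k(n+n^2+\dots+n^{x_k})$, and it then performs Steps 2 and 3. A move as above would lower this cost by $n^{x_j}-n^{x_i+1}>0$. So the assignment is balanced, and Lemma 1 applies again. ∎

## 7 Why the corrections are needed

The first example refutes Theorems 1 and 2 of Aziz and Rey as printed.

**Example 1.** Take four agents and two items, each worth $1$ to everyone. These utilities are both identical and ternary symmetric. Given any allocation, let $T$ be a pair of agents who together hold both items, and let $S$ be the other pair. Give both items to one member of $S$ and nothing to the other. After deletions, the members of $S$ have utilities at least $(1,0)$, against $(0,0)$ before. So no allocation is GEF1.

The second example concerns the Egal-Sequential Algorithm. That algorithm processes all items in non-increasing order of $|u(o)|$, giving goods to a poorest agent and chores to a richest one.

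**Example 2.** Take eight agents with identical utilities. There are four goods worth $34$, five chores worth $-20$, and six goods worth $1$. Whatever the tie-breaking, the output is the following, up to renaming the agents.

| Agents | Bundle of each | Utility |
|---|---|---|
| 1, 2, 3 | $34,\,-20$ | $14$ |
| 4 | $34,\,-20,\,-20,\,1,\,1,\,1,\,1,\,1,\,1$ | $0$ |
| 5, 6, 7, 8 | empty | $0$ |

Let $T=\{1,2,3,4\}$ and $S=\{5,6,7,8\}$. Give agent 5 the four large goods and all the chores, for a utility of $36$. Give each of agents 6, 7 and 8 two small goods. After deletions their utilities are at least $(2,1,1,1)$, against $(0,0,0,0)$ before. Every member gains strictly, so the output is not GEF1\*.

This allocation is EFX. Deleting any good from a bundle makes it worth less than $0$, and deleting any chore makes it worth more than $14$. Hence Lemma 2 of Aziz and Rey, that EFX implies GEF1 for identical utilities, fails even for GEF1\*. Its proof bounds the value of the goods taken from a set $Y$ of agents by $u(\pi_Y)$. That bound can fail when $Y$ also holds chores, as $Y=\{4\}$ does here.

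## 8 Conclusions

Once idle agents are excluded, both existence theorems follow from a single comparison of prices and budgets. The only step that depends on the domain is finding a balanced allocation of the goods. Sorting does this for identical utilities, and single-item transfers do it for ternary symmetric ones. The argument needs agents to agree on the chores, so it does not decide whether GEF1\* allocations exist for all additive utilities.
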